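\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fD{\mathfrak{D}}
\def\eps{\varepsilon}
\def\wL{\widetilde L}

\begin{document}

\title{Lie algebras in which every subalgebra is a subideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Lie algebra in which every subalgebra is a subideal need not be nilpotent, whatever the ground field. For each field and each $d\geq2$ we construct continuum many such algebras with trivial centre and derived length $d$. In characteristic zero this contrasts with the theorem of Casolo and Smith that a torsion-free group with all subgroups subnormal is nilpotent. In every positive characteristic we also construct such an algebra which is not a sum of nilpotent ideals and whose derived algebra is not nilpotent. Neither phenomenon occurs for groups.
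\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every subgroup of a nilpotent group is subnormal, and every subalgebra of a nilpotent Lie algebra is a subideal. For finite groups and finite-dimensional Lie algebras the converse holds. In this paper we study the converse in infinite dimension. We write $\fD$ for the class of Lie algebras in which every subalgebra is a subideal. Our first main result (Theorem \ref{mainA}) is that over every field $\fD$ contains algebras with trivial centre, and of any derived length $d\geq2$. The second (Theorem \ref{mainB}) is that in positive characteristic the derived algebra of a member of $\fD$ need not be nilpotent.

For groups the problem is well understood. Roseblade \cite{Ros} proved that a group is nilpotent if all its subgroups are subnormal with bounded defect. Heineken and Mohamed \cite{HM} showed that the bound is needed, by constructing metabelian $p$-groups with trivial centre and all subgroups subnormal. Further examples are due to Hartley \cite{Har}, and examples of arbitrary derived length to Menegazzo \cite{Men}. In the other direction, a group with all subgroups subnormal is soluble \cite{Moh}. By results of Casolo \cite{Cas2,Cas3} it is also generated by its nilpotent normal subgroups and has nilpotent derived subgroup. If it is torsion-free, then it is nilpotent, as shown by Casolo \cite{Cas1} and Smith \cite{Smi}.

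For Lie algebras, the analogue of Roseblade's theorem is due to Stewart \cite{Ste} and was strengthened by Amayo \cite{Ama}; see also \cite{AS}. This leaves the question whether a member of $\fD$ is nilpotent when the defects are not bounded. As far as we know, it has remained open in characteristic zero. There the Mal'cev correspondence relates locally nilpotent Lie algebras to torsion-free groups, so the theorem of Casolo and Smith suggests a positive answer. We show that the answer is negative. The closest earlier work that we are aware of is the dissertation of Unsin \cite{Uns}, which we recall being cited for a Lie analogue of the Heineken--Mohamed example. We have not been able to consult it, and we claim no priority for the bare existence of a non-nilpotent example in positive characteristic. We know of no earlier examples of large derived length, nor of any with the properties in Theorem \ref{mainB}.

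The general plan is that of the group constructions in \cite{HM,Har,Men}. A quotient acts on a module over a uniserial ring, and the extension fails to split over every large subalgebra of the quotient. Triangular matrices are then used to raise the derived length. A Lie algebra has no Pr\"ufer quotient, and we use instead a subspace of a valuation ring which contains only finitely many independent elements of valuation at least $\eps$, for each $\eps>0$. The extension comes from a pseudo-convergent sequence without a limit, in the sense of valuation theory \cite{Kap}. For Theorem \ref{mainB} we use a wildly ramified tower of power series fields, carrying a derivation which raises the valuation of every nonzero element, but by no uniform amount. Throughout, $k$ denotes an arbitrary field, and all Lie algebras are over $k$.

Section \ref{prelim} fixes notation and contains two lemmas on valued fields. In Section \ref{secA} we define the Lie algebras $L(N,S)$ and prove Theorem \ref{mainA}. Section \ref{secB} treats the example in positive characteristic. We close with some comments in Section \ref{comments}.

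\section{Subideals and valued fields}\label{prelim}

\subsection{Subideals}

A subalgebra $H$ of a Lie algebra $L$ is a \emph{subideal} if there is a finite chain
\[
H=H_0\subseteq H_1\subseteq\cdots\subseteq H_n=L
\]
in which each term is an ideal of the next. A subideal of a subideal is a subideal. In a nilpotent Lie algebra every subalgebra is a subideal, as one sees by adding to it the terms of the lower central series. We write $L'=[L,L]$ and $L''=[L',L']$. The algebra $L$ is a \emph{Fitting algebra} if each element generates a nilpotent ideal, or equivalently if $L$ is a sum of nilpotent ideals.

\subsection{Towers of power series fields}\label{towers}

We will work with fields of the form
\[
K=\bigcup_{n\geq0}K_n\,,\qquad K_n=k((x_n))\,,
\]
where $x_n$ is a power series in $x_{n+1}$ of order greater than one. Such a field has a real valuation $v$, trivial on $k$, with $v(x_0)=1$. The numbers $\eps_n=v(x_n)$ tend to zero. We write $\cO$ for the valuation ring, $\fm$ for its maximal ideal, and $\cO_n=k[[x_n]]$. The valuation of a vector or a matrix is the least valuation of its entries.

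Every element of $\fm$ is a product of two elements of $\fm$. An ideal of $\cO$ contained in $\fm$ is equal to $\fm$ as soon as it has elements of arbitrarily small valuation. If $b\in K_n$ and $v(b)=\eps_n$, then $k[b]$ is dense in $\cO_n$: every element of $\cO_n$ is a polynomial in $b$, up to an error of arbitrarily large valuation.

\begin{lemma}\label{functional}
Let $W$ be a proper $\cO$-submodule of $\fm^{\oplus r}$. Then there are $\lambda\in\cO^{\oplus r}$ with $v(\lambda)=0$ and $s>0$ such that $v(\lambda\cdot u)\geq s$ for all $u\in W$.
\end{lemma}

\begin{proof}
We use induction on $r$. If the valuations of the elements of $W$ are bounded away from zero, any $\lambda$ will do. Suppose that they are not. Since $W$ is proper, there is a nonzero $f\in\fm$ with $f\fm^{\oplus r}\not\subseteq W$. Choose an element of $W$ of valuation at most $v(f)$. After a change of basis in $GL_r(\cO)$ it is a multiple of the last basis vector $e_r$, so that $f\cO e_r\subseteq W$.

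Let $\overline W$ be the projection of $W$ to the first $r-1$ coordinates. If $\overline W=\fm^{\oplus(r-1)}$, then $\fm^{\oplus r}=W+\fm e_r$ and hence $f\fm^{\oplus r}\subseteq W$, a contradiction. So $\overline W$ is proper, and we apply the induction hypothesis to it.
\end{proof}

\subsection{Coarse limits}

Let $E$ be a field with a real valuation $v$. We call $\beta\in E$ a \emph{coarse limit} of a sequence $(\alpha_n)$ in $E$ if
\[
\liminf_{n\to\infty}v(\alpha_n-\beta)\geq0\,.
\]
The following lemma will show that our extensions do not split.

\begin{lemma}\label{limit}
Let $P$ be a set of pairs $(b,u)\in E\times E$ such that
\[
0<v(b)<\infty\,,\qquad v(u-b\alpha_n)>0\quad\text{for all sufficiently large } n\,.
\]
Suppose that $v(b)$ takes arbitrarily small values on $P$, and that there is $s>0$ with $v(bu'-b'u)\geq s$ for all $(b,u),(b',u')\in P$. Then $(\alpha_n)$ has a coarse limit in $E$.
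\end{lemma}

\begin{proof}
Fix $(b,u)\in P$ with $v(b)<s$. For any $(b',u')\in P$ we have
\[
b'(u-b\alpha_n)=(b'u-bu')+b(u'-b'\alpha_n)\,.
\]
For large $n$ the right-hand side has valuation greater than $v(b)$, and so $v(u/b-\alpha_n)>-v(b')$. Since $v(b')$ can be taken arbitrarily small, $u/b$ is a coarse limit.
\end{proof}

\section{The Lie algebras $L(N,S)$}\label{secA}

In this section we take the tower defined by $x_n=x_{n+1}^{\,3}$, so that $\eps_n=3^{-n}$. We fix an infinite set $S$ of positive integers, and an integer $N\geq2$ such that $r=N-1$ is nonzero in $k$. Let $B$ be the $k$-span of the $x_n$ with $n\in S$.

If $n$ is the largest index occurring in a nonzero element $b\in B$, then $b\in K_n$ and $v(b)=\eps_n$. Any infinite-dimensional subspace of $B$ contains such elements for arbitrarily large $n$.

\subsection{Definition of $L(N,S)$}

We consider upper triangular $N\times N$ matrices over $K$. Let $E_{ab}$ be the matrix units, and put
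\[
E_i=E_{i,i+1}\,,\qquad D=\mathrm{diag}(N-1,\ldots,1,0)\,,
\]
so that $[D,E_{ab}]=(b-a)E_{ab}$. For $n\geq1$ let $i(n)\in\{1,\ldots,r\}$ be congruent to $n$ modulo $r$. Define
\[
g_0=1\,,\qquad g_n=g_{n-1}\,(1+x_n^{-1}E_{i(n)})\,,
\]
and write
\[
X^{(n)}=g_n^{-1}Xg_n\,,\qquad \langle X\rangle_n=g_nXg_n^{-1}\,.
\]
Since $E_iXE_i=0$ for upper triangular $X$, we have
\begin{equation}\label{gauge}
\begin{aligned}
X^{(n)}&=X^{(n-1)}+x_n^{-1}[X^{(n-1)},E_{i(n)}]\,,\\
X^{(n-1)}&=X^{(n)}-x_n^{-1}[X^{(n)},E_{i(n)}]\,.
\end{aligned}
\end{equation}
For $X\neq0$ it follows that $v(X^{(n)})$ and $v(X^{(n-1)})$ differ by at most $\eps_n$. As $\sum_{l>n}\eps_l=\eps_n/2$, the limit $w(X)=\lim_n v(X^{(n)})$ exists, and
\begin{equation}\label{estimate}
|w(X)-v(X^{(n)})|\leq\eps_n/2\,.
\end{equation}
We put $w(0)=\infty$. Passing to the limit in the corresponding inequalities for $v$ gives
\[
w(X+Y)\geq\min\{w(X),w(Y)\}\,,\qquad w(XY)\geq w(X)+w(Y)\,.
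\]

Let $\wL$ be the set of upper triangular matrices $X$ such that $w(X)>0$ and the diagonal of $X$ is $bD$ for some $b\in B$. It is a Lie algebra over $k$. We write $b=\pi(X)$. The map $\pi:\wL\to B$ is surjective, since $\langle x_nD\rangle_n\in\wL$ for $n\in S$ by (\ref{estimate}). The subspace
\[
T=\{X\in\wL:\ \pi(X)=0,\ w(X)\geq1\}
\]
is an ideal, and we define
\[
L=L(N,S)=\wL/T\,.
\]

For $N=2$ the algebra is easily written out. It has a basis consisting of $y_n=\langle x_nD\rangle_n$ for $n\in S$, and $a_s=x_0^{\,s}E_1$ for $s\in\mathbb Z[\frac13]$ with $0<s<1$. With the convention that $a_s=0$ for $s\geq1$, the brackets are
\[
[a_s,a_{s'}]=0\,,\qquad [y_n,a_s]=a_{s+\eps_n}\,,\qquad
[y_m,y_n]=\sum_{l=n+1}^{m}a_{\eps_n+\eps_m-\eps_l}\quad(n<m)\,.
\]

\subsection{The ideals $U_j$}

For $j\geq1$, let $U_j$ be the ideal of $\wL$ consisting of the matrices with $X_{ab}=0$ whenever $b-a<j$. Thus $U_1=\ker\pi$, $U_N=0$ and $[U_i,U_j]\subseteq U_{i+j}$. For any upper triangular $X$, let $d_j(X)\in K^{\oplus(N-j)}$ be the vector with entries $X_{a,a+j}$. We denote the standard basis vectors by $e_a$.

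\begin{lemma}\label{layers}
Let $1\leq j\leq r$.
\begin{enumerate}
\item[(i)] The map $d_j$ sends $U_j$ onto $\fm^{\oplus(N-j)}$, with kernel $U_{j+1}$. The image of $T\cap U_j$ contains all vectors of valuation greater than $1$, and none of valuation less than $1$.
\item[(ii)] For $Y\in\wL$ and $X\in U_j$ we have $d_j([Y,X])=j\,\pi(Y)\,d_j(X)$.
\item[(iii)] If $M$ is a subalgebra of $U_1$ with $d_1(M)=\fm^{\oplus r}$, then $M=U_1$ and $[M,M]=U_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\in U_j$ the vector $d_j(X^{(n)})$ is independent of $n$, so $v(d_j(X))\geq w(X)$. Conversely, let $Z$ be a matrix supported on the $j$-th superdiagonal. Then $d_j(\langle Z\rangle_n)=d_j(Z)$, and $w(\langle Z\rangle_n)$ tends to $v(Z)$ by (\ref{estimate}). This proves (i). Part (ii) follows from $[D,E_{ab}]=(b-a)E_{ab}$.

For (iii), suppose that $d_j(M\cap U_j)=\fm^{\oplus(N-j)}$ and $j<r$. Given $f,g\in\fm$ and $1\leq a<N-j$, choose $X\in M$ and $Y\in M\cap U_j$ with $d_1(X)=fe_a$ and $d_j(Y)=ge_{a+1}$. Then $[X,Y]\in U_{j+1}$ and $d_{j+1}([X,Y])=fg\,e_a$. Hence $d_{j+1}$ maps $[M,M]\cap U_{j+1}$ onto $\fm^{\oplus(N-j-1)}$. By induction this holds for all $j<r$, and (iii) follows from (i).
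\end{proof}

\subsection{The subalgebras of $L(N,S)$}

A subalgebra of $L$ behaves in one of two ways, according to the dimension of its image in $B$.

\begin{proposition}\label{small}
Let $H$ be a subalgebra of $\wL$ such that $\pi(H)$ is finite-dimensional. Then $(H+U_1)/T$ is a nilpotent ideal of $L$.
\end{proposition}

\begin{proof}
The space $I=H+U_1$ is an ideal, since it contains $[\wL,\wL]$. Choose $n$ such that every element of $\pi(I)$ has valuation at least $\eps_n$. Bracketing an element of $U_j$ successively with $3^n$ elements of $I$ gives some $Z\in U_j$ with $v(d_j(Z))>1$, by Lemma \ref{layers}(ii). By Lemma \ref{layers}(i) we have $Z\in T+U_{j+1}$. So $r3^n$ such brackets send $U_1$ into $T$. Since $[I,I]\subseteq U_1$, the quotient $I/T$ is nilpotent.
\end{proof}

\begin{proposition}\label{large}
Let $H$ be a subalgebra of $\wL$ containing $T$, such that $\pi(H)$ is infinite-dimensional. Then $H$ contains $U_1$.
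\end{proposition}

\begin{proof}
Put $W=d_1(H\cap U_1)$. By Lemma \ref{layers}, this space contains all vectors of valuation greater than $1$ and is stable under multiplication by $\pi(H)$. For arbitrarily large $n$ there is $b\in\pi(H)$ such that $k[b]$ is dense in $\cO_n$. So $W$ is an $\cO$-submodule of $\fm^{\oplus r}$. By Lemma \ref{layers}(iii) it suffices to show that $W=\fm^{\oplus r}$. Suppose not, and take $\lambda$ and $s$ as in Lemma \ref{functional}.

Define
\[
\alpha_n=-\sum_{l=1}^nx_l^{-1}e_{i(l)}\in K^{\oplus r}\,.
\]
For $X\in\wL$, equation (\ref{gauge}) gives
\[
d_1(X^{(n)})=d_1(X)-\pi(X)\alpha_n\,.
\]
This vector has positive valuation for large $n$, because $w(X)>0$. For $X,X'\in H$ we also have
\[
\pi(X)d_1(X')-\pi(X')d_1(X)=d_1([X,X'])\in W\,.
\]
Thus Lemma \ref{limit} applies to the pairs $(\pi(X),\lambda\cdot d_1(X))$ with $X\in H$ and $\pi(X)\neq0$. It shows that the sequence $\lambda\cdot\alpha_n$ has a coarse limit $\beta\in K$.

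Choose $j$ so large that $\beta$ and all entries of $\lambda$ lie in $K_{j-1}$, and such that the entry $\lambda_{i(j)}$ is a unit of $\cO$. This is possible since $v(\lambda)=0$ and $i(j)$ takes each value infinitely often. For $n\geq j$ we have
\[
\beta-\lambda\cdot\alpha_n=\Big(\beta+\sum_{l<j}\lambda_{i(l)}x_l^{-1}\Big)+\lambda_{i(j)}x_j^{-1}+\sum_{j<l\leq n}\lambda_{i(l)}x_l^{-1}\,.
\]
The first term lies in $K_{j-1}$, so its valuation is not $-\eps_j$. The second has valuation $-\eps_j$, and the third has greater valuation. Therefore $v(\beta-\lambda\cdot\alpha_n)\leq-\eps_j$ for all $n\geq j$, which is a contradiction.
\end{proof}

\subsection{The centre and the derived series}

\begin{proposition}\label{centre}
The Lie algebra $L(N,S)$ has trivial centre.
\end{proposition}

\begin{proof}
Let $X\in\wL\setminus T$. We must find $Y\in\wL$ with $[Y,X]\notin T$. If $\pi(X)\neq0$, then $v(\pi(X))\leq1/3$. By Lemma \ref{layers}, any $Y\in U_1$ with $v(d_1(Y))<2/3$ will do.

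Suppose that $\pi(X)=0$, so that $w(X)<1$. Choose $n\in S$ with $w(X)+2\eps_n<1$. Write $X^{(n)}=f(X_0+X_1)$, where $v(f)=v(X^{(n)})$, $v(X_1)>0$, and $X_0$ is a nonzero strictly upper triangular matrix over $k$. If $X_0$ commutes with every $E_i$, then it is a multiple of $E_{1N}$, and $[D,X_0]=rX_0\neq0$. So in all cases there is $Z\in\{D,E_1,\ldots,E_r\}$ with $[Z,X_0]\neq0$. The element $Y=\langle x_nZ\rangle_n$ lies in $\wL$, and
\[
v([Y,X]^{(n)})=v(X^{(n)})+\eps_n\,.
\]
Applying (\ref{estimate}) twice gives $w([Y,X])\leq w(X)+2\eps_n<1$.
\end{proof}

\begin{proposition}\label{derived}
The Lie algebra $L=L(N,S)$ has derived algebra $L'=U_1/T$ and derived length $1+\lceil\log_2N\rceil$. Its isomorphism class determines $S$.
\end{proposition}

\begin{proof}
The subalgebra $M=[\wL,\wL]$ lies in $U_1$, and $d_1(M)$ contains $x_n\fm^{\oplus r}$ for all $n\in S$. So $M=U_1$ by Lemma \ref{layers}(iii). Hence $L'=U_1/T$ and $L''=(U_2+T)/T$.

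The Lie algebra $\mathfrak n$ of strictly upper triangular $N\times N$ matrices over $k$ has derived length $\lceil\log_2N\rceil$. Since $[U_i,U_j]\subseteq U_{i+j}$, the derived length of $L'$ is at most this number. For $3^n\geq N$, consider the Lie algebra homomorphism on $\mathfrak n$ given by
\[
E_{ab}\mapsto\langle x_n^{\,b-a}E_{ab}\rangle_n\,.
\]
By (\ref{estimate}), the image $X$ of any nonzero element satisfies
\[
0<\eps_n/2\leq w(X)\leq(N-\tfrac12)\eps_n<1\,.
\]
So $\mathfrak n$ embeds in $L'$, and the derived length is as stated.

Finally, $L'/L''=\fm^{\oplus r}/d_1(T)$, and $X\in\wL$ acts on this space as multiplication by $\pi(X)$. If $v(\pi(X))=3^{-n}$, then this operator has nilpotency index exactly $3^n$, by Lemma \ref{layers}(i). Thus $S$ is the set of $n\geq1$ for which some element of $L$ acts on $L'/L''$ with nilpotency index $3^n$.
\end{proof}

We can now prove our first main result.

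\begin{theorem}\label{mainA}
Let $k$ be any field and let $d\geq2$. There are $2^{\aleph_0}$ pairwise non-isomorphic Lie algebras over $k$, of countable dimension and derived length $d$, which have trivial centre and in which every subalgebra is a subideal. In particular, these algebras are not nilpotent.
\end{theorem}

\begin{proof}
Choose $N$ with $2^{d-2}<N\leq2^{d-1}$ and $N-1\neq0$ in $k$. For $d=2$ we take $N=2$, and for $d\geq3$ the range contains two consecutive integers, one of which will do.

By Propositions \ref{small} and \ref{large}, a subalgebra of $L(N,S)$ either lies in a nilpotent ideal or contains the derived algebra. In both cases it is a subideal. The dimension is countable by Lemma \ref{layers}(i), since $B$ and $\fm/x_0\fm$ have countable dimension. Propositions \ref{centre} and \ref{derived} give the remaining assertions, as $S$ runs over the infinite sets of positive integers.
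\end{proof}

\section{A Lie algebra in $\fD$ that is not a Fitting algebra}\label{secB}

By Proposition \ref{small}, the algebras $L(N,S)$ are Fitting algebras with nilpotent derived algebra, just as one would expect from the theory of groups. We now show that both properties can fail in $\fD$. Throughout this section $k$ has characteristic $p>0$.

\subsection{The tower and its derivation}

We use the tower defined by
\begin{equation}\label{wild}
x_n=x_{n+1}^{\,p}+x_{n+1}^{\,p(p-1)+1}\,,
\end{equation}
so that now $\eps_n=p^{-n}$. The subfields $F_n=k((x_n^p))$ also form a tower. We write $F$ for their union, $\cO_F=\cO\cap F$ and $\fm_F=\fm\cap F$. Define
\[
c_0=x_0^p\,,\qquad c_{n+1}=c_n\,x_{n+1}^{-p(p-1)}\,.
\]
By induction $c_n\in F_n$ and $v(c_n)=p\eps_n$, so $c_n$ is a uniformizer of $F_n$.

Since $dx_n/dx_{n+1}=x_{n+1}^{\,p(p-1)}$, the derivations $c_n\,d/dx_n$ of the fields $K_n$ are compatible. They define a derivation $q$ of $K$ satisfying
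\[
qx_n=c_n\,,\qquad \ker q=F\,,\qquad q^p=0\,.
\]
On $K_n$ it raises valuations by at least $(p-1)\eps_n$. In particular,
\begin{equation}\label{strict}
v(qf)>v(f)\qquad\text{for all nonzero }f\in K\,.
\end{equation}

Put $y_n=x_n/c_n$. Then $qy_n=1$ and $v(y_n)=-(p-1)\eps_n$, and all differences $y_n-y_m$ lie in $F$. Let $\Phi(Y,Z)$ be the polynomial $((Y+Z)^p-Y^p-Z^p)/p$, which has integer coefficients and is homogeneous of degree $p$. Define a sequence in $K$ by
\[
\alpha_0=0\,,\qquad \alpha_{n+1}=\alpha_n+\Phi(y_{n+1},\,y_n-y_{n+1})\,.
\]

\begin{lemma}\label{alpha}
We have $v(\alpha_m-\alpha_n)\geq-p^2\eps_n$ for $m\geq n$, and
\[
q\alpha_n=y_0^{p-1}-y_n^{p-1}\,.
\]
The sequence $(q^{p-1}\alpha_n)$ has no coarse limit in $F$, and $(\alpha_n)$ has no coarse limit in $K$.
\end{lemma}

\begin{proof}
The estimate follows from the homogeneity of $\Phi$. The formula for $q\alpha_n$ follows from $\partial\Phi/\partial Y=(Y+Z)^{p-1}-Y^{p-1}$. It gives
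\[
q^{p-1}\alpha_n=(p-1)!\,(y_0-y_n)=y_n-y_0\,.
\]
Suppose that $\beta\in F$ is a coarse limit of this sequence. Since $v(y_n)$ tends to zero, we get $v(y_0+\beta)\geq0$. But $q(y_0+\beta)=1$, contrary to (\ref{strict}). If $\beta\in K$ were a coarse limit of $(\alpha_n)$, then by (\ref{strict}) the element $q^{p-1}\beta\in F$ would be a coarse limit of $(q^{p-1}\alpha_n)$.
\end{proof}

\subsection{Definition of the Lie algebra}

Let $B$ now be the $k$-span of the elements $x_n$ and $c_n$ for $n=3,6,9,\ldots$. These have distinct valuations, so they form a basis. We let $B$ act on $K$ by multiplication. Then $Q=kq\oplus B$ is a Lie algebra of operators on $K$. Its only nonzero brackets on the basis are $[q,x_n]=c_n$, so it is nilpotent.

Form the semidirect product $Q\ltimes K$, with $K$ abelian, and put
\[
\wL=\{(\mu q+b,\,u)\ :\ u-\mu y_0^{p-1}-b\alpha_n\in\fm\ \text{ for all sufficiently large }n\}\,,
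\]
where $\mu\in k$, $b\in B$ and $u\in K$. By Lemma \ref{alpha}, the class of $b\alpha_n$ modulo $\fm$ is eventually constant. So $\wL$ maps onto $Q$, and $\wL\cap K=\fm$.

We check that $\wL$ is a subalgebra. For $z=\mu q+b$, Lemma \ref{alpha} shows that the defining condition can be written as
\[
u\equiv z\alpha_n+\mu y_n^{p-1}\pmod{\fm}\,.
\]
Since $Q$ preserves $\fm$, two elements $(z,u)$ and $(z',u')$ of $\wL$ satisfy
\[
zu'-z'u\equiv[z,z']\alpha_n+(\mu'b-\mu b')y_n^{p-1}\pmod{\fm}
\]
for large $n$. The last term lies in $\fm$ for large $n$, and $[z,z']\in B$. So their bracket lies in $\wL$.

The subspace $T=\{u\in K:v(u)\geq1\}$ is an ideal of $\wL$. We define
\[
L=\wL/T\,,\qquad A=\fm/T\,.
\]
Thus $A$ is an abelian ideal of $L$, and $L/A=Q$.

\subsection{The ring generated by a subspace of $B$}

Unlike in Section \ref{secA}, an infinite-dimensional subspace of $B$ need not contain any uniformizer of a field $K_n$. The next lemma makes up for this.

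\begin{lemma}\label{ring}
Let $C$ be an infinite-dimensional subspace of $B$, and put $R=k[C]+T$. If $C\cap F$ is infinite-dimensional, then $R\supseteq\cO_F$. Otherwise $R=\cO$.
\end{lemma}

\begin{proof}
The space $B\cap F$ is spanned by the $c_n$. If $C\cap F$ is infinite-dimensional, it therefore contains uniformizers of $F_n$ for arbitrarily large $n$, and $R\supseteq\cO_F$.

Suppose that $C\cap F$ is finite-dimensional. For $b\in B\setminus F$, let $n(b)$ be the largest index occurring in $b$, and let $m(b)$ be the largest $m$ such that $x_m$ occurs in $b$. Then $m(b)$ is unbounded on $C\setminus F$. If $m(b)=n(b)$, then $b$ is a uniformizer of $K_{n(b)}$. If this happens for arbitrarily large $m(b)$, then $R=\cO$.

In the remaining case we can choose $f,b\in C\setminus F$ with
\[
m(f)<n(f)<m(b)<n(b)\,.
\]
Here $n(f)$ can be arbitrarily large, and so can $n(b)$ once $f$ is fixed. Write $n'=n(f)$, $m=m(b)$ and $n=n(b)$. Recall that all these indices are multiples of $3$.

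We have $v(b)=p\eps_n$, so $K_n$ has degree $p$ over $k((b))$. The extension is separable, for otherwise $k((b))=F_n$, whereas $b\notin F$. Hence there is a $k((b))$-embedding $\sigma$ of $K_n$ into its algebraic closure with $\sigma x_n\neq x_n$. It preserves the valuation, since $k((b))$ is complete. For $l\leq n$ put $\Delta_l=\sigma x_l-x_l$. As $c_l$ is a power series of order one in $x_l^p$, we have
\begin{equation}\label{sigmac}
v(\sigma c_l-c_l)=p\,v(\Delta_l)\,.
\end{equation}

Every term of $b$ other than the one containing $c_n$ has valuation at least $\eps_{n-3}=p^3\eps_n$. Since $\sigma b=b$, it follows from (\ref{sigmac}) that $p\,v(\Delta_n)\geq p^3\eps_n$. In particular $v(\Delta_n)=p\eps_n+\delta$ with $\delta>0$. We claim that
\begin{equation}\label{sigmax}
v(\Delta_l)=p\eps_l+\delta\qquad(l\leq n)\,.
\end{equation}
Assume this for $l+1$, and write $x=x_{l+1}$ and $\Delta=\Delta_{l+1}$. By (\ref{wild}),
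\[
\Delta_l=x^{p(p-1)}\Delta+\Delta^p+\big((x^p+\Delta^p)^{p-1}-x^{p(p-1)}\big)(x+\Delta)\,.
\]
The first term has valuation $p\eps_l+\delta$. The other two have valuation at least $v(\Delta^p)=p\eps_l+p\delta$, which is greater. This proves (\ref{sigmax}).

By (\ref{sigmac}) and (\ref{sigmax}), the terms of $\sigma b-b$ coming from the $c_l$ have distinct valuations, the least being $p^2\eps_n+p\delta$. Those coming from the $x_l$ also have distinct valuations, the least being $p\eps_m+\delta$. These two numbers must be equal, because $\sigma b-b=0$. Hence
\[
\delta<\frac{p\,\eps_m}{p-1}\leq2\eps_m\leq2p^{-3}\eps_{n'}\,.
\]
Put $\eta=p^3\eps_{n'}$. Then
\[
v(\sigma c_{n'}-c_{n'})=p^2\eps_{n'}+p\delta<(p^2+1)\eps_{n'}<\eta\,.
\]
Every term of $f$ other than the one containing $c_{n'}$ has valuation at least $\eta$. Therefore $v(\sigma f-f)<\eta$.

Since $\sigma$ fixes $k[[b]]$, we conclude that $v(f-g)<\eta$ for all $g\in k[[b]]$. Choose $g$ so that $h=f-g$ has the greatest possible valuation. Then $h\in R\cap\cO_n$. The positive integer $v(h)/\eps_n$ is prime to $p$, since otherwise we could increase $v(h)$ by subtracting a scalar multiple of a power of $b$. So every multiple of $\eps_n$ that is at least $(p-1)\eta$ is the valuation of some $b^ih^j$ with $i\geq0$ and $0\leq j<p$.

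By successive approximation modulo $T$, the ring $R$ contains every element of $\cO_n$ of valuation at least $(p-1)\eta$. Letting first $n$ and then $n'$ tend to infinity, we obtain $R\supseteq\fm$, and hence $R=\cO$.
\end{proof}

\subsection{The subalgebras of $L$}

When $R$ is only known to contain $\cO_F$, we need the following property of $\fm$ as an $\cO_F$-module.

\begin{lemma}\label{frattini}
Let $W$ be an $\cO_F$-submodule of $\fm$ with $q^{p-1}W=\fm_F$. Then $W=\fm$.
\end{lemma}

\begin{proof}
For $0\leq j\leq p-1$ put $V_j=\ker q^{j+1}$ and $I_j=q^j(W\cap V_j)$. Each $I_j$ is an ideal of $\cO_F$ contained in $\fm_F$, and $I_{p-1}=\fm_F$. We show that $I_j=\fm_F$ implies $I_{j-1}=\fm_F$ for $j\geq1$.

Given $\eta>0$, choose $u\in W\cap V_j$ such that $f=q^ju$ has valuation less than $\eta$. Put $z=q^{j-1}u$. By (\ref{strict}) we have $0<v(z)<v(f)$. Next choose $u'\in W\cap V_j$ such that $f'=q^ju'$ has valuation less than $v(f)-v(z)$. Then $f/f'\in\cO_F$ and $v(f/f')>v(z)$. The element $u-(f/f')u'$ lies in $W\cap V_{j-1}$, and its image under $q^{j-1}$ is
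\[
z-(f/f')\,q^{j-1}u'\,.
\]
This has valuation $v(z)<\eta$. Since $\eta$ was arbitrary, $I_{j-1}=\fm_F$.

Thus $I_j=\fm_F$ for all $j$. As $q^j(\fm\cap V_j)\subseteq\fm_F$, induction on $j$ gives $\fm\cap V_j\subseteq W$. The case $j=p-1$ is the assertion.
\end{proof}

\begin{proposition}\label{largeB}
Every subalgebra of $L$ with infinite-dimensional image in $Q$ contains $A$.
\end{proposition}

\begin{proof}
Let $H$ be the preimage of the subalgebra in $\wL$, and let $C$ be the intersection of $B$ with the image of $H$ in $Q$. Then $C$ is infinite-dimensional. The space $W=H\cap\fm$ contains $T$ and is stable under $C$, so it is a module over $R=k[C]+T$. If $(b,u),(b',u')\in H$ with $b,b'\in C$, then
\[
bu'-b'u\in W\,,\qquad v(u-b\alpha_n)>0\quad\text{for large }n\,.
\]

Suppose first that $C\cap F$ is finite-dimensional. By Lemma \ref{ring}, $W$ is an ideal of $\cO$. If $W\neq\fm$, the valuations of its elements are bounded away from zero. Lemma \ref{limit} then gives a coarse limit of $(\alpha_n)$ in $K$, contrary to Lemma \ref{alpha}.

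Suppose now that $C\cap F$ is infinite-dimensional. By Lemma \ref{ring}, $W$ is an $\cO_F$-module, and so $q^{p-1}W$ is an ideal of $\cO_F$ contained in $\fm_F$. Consider the pairs $(b,q^{p-1}u)\in F\times F$, where $(b,u)\in H$ and $0\neq b\in C\cap F$. The map $q^{p-1}$ is $F$-linear and does not lower valuations. If $q^{p-1}W\neq\fm_F$, then Lemma \ref{limit} applies to these pairs and gives a coarse limit of $(q^{p-1}\alpha_n)$ in $F$. This again contradicts Lemma \ref{alpha}. So $q^{p-1}W=\fm_F$, and $W=\fm$ by Lemma \ref{frattini}.
\end{proof}

This leads to our second main result.

\begin{theorem}\label{mainB}
Over every field of positive characteristic there is a Lie algebra with trivial centre and derived length $3$ in which every subalgebra is a subideal, but which is not a Fitting algebra and whose derived algebra is not nilpotent.
\end{theorem}

\begin{proof}
We show that $L$ has these properties. Since $L/A=Q$ is nilpotent, every subalgebra containing $A$ is a subideal. By Proposition \ref{largeB}, any other subalgebra has finite-dimensional image in $Q$. It is therefore contained, for some $n$, in the preimage $L_n$ of the subalgebra spanned by $q$ and the $x_l,c_l\in B$ with $l\leq n$.

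The subalgebra $L_n$ contains $A$, so it is a subideal, and it suffices to show that it is nilpotent. Let $A_i$ be the image in $A$ of $\{u\in K:v(u)>i\eps_n\}$. Then $A_0=A$ and $A_{p^n}=0$. The elements $x_l$ and $c_l$ with $l\leq n$ map $A_i$ into $A_{i+1}$, while $q$ preserves $A_i$ and satisfies $q^p=0$. Hence $L_n$ acts nilpotently on $A$. As $L_n/A$ is nilpotent, so is $L_n$. Thus $L\in\fD$.

Let $J$ be either $L'$ or the ideal generated by a preimage of $q$. The image of $J$ in $Q$ contains $c_n=[q,x_n]$ for $n=3,6,9,\ldots$, so $J\supseteq A$ by Proposition \ref{largeB}. The element $c_n$ acts on $A$ with nilpotency index $p^{n-1}$. These indices are unbounded, so $J$ is not nilpotent. Hence $L$ is not a Fitting algebra and $L'$ is not nilpotent. In particular $L''\neq0$, and since $L''\subseteq A$ the derived length is $3$.

Finally, suppose that $(\mu q+b,u)$ represents a central element of $L$. Bracketing with $c_n\in\fm$ gives $bc_n\in T$ for all $n$. Nonzero elements of $B$ have valuation less than $1$, so $b=0$. Bracketing with $x_n\in\fm$ then gives $\mu c_n\in T$, so $\mu=0$. It follows that $u\in\fm$. Bracketing with preimages of the elements $c_n\in Q$ gives $c_nu\in T$ for arbitrarily large $n$, and so $u\in T$.
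\end{proof}

\section{Comments on the comparison with groups}\label{comments}

In a member of $\fD$, every proper subalgebra is properly contained in its idealizer. Theorem \ref{mainA} therefore shows that, over any field, this idealizer condition does not force a nonzero centre. It also shows that $\fD$ is not closed under finite direct sums: if $L\neq0$ has trivial centre, the diagonal of $L\oplus L$ is a proper subalgebra equal to its own idealizer.

The algebras $L(N,S)$ are locally nilpotent by Proposition \ref{small}. For $k=\mathbb Q$, the Mal'cev correspondence turns them into torsion-free divisible groups with trivial centre, in which every divisible subgroup is subnormal. So the theorem of Casolo and Smith \cite{Cas1,Smi} fails if its hypothesis is imposed on divisible subgroups only.

All the algebras constructed here are soluble. We have not addressed whether this holds for every member of $\fD$, as it does for groups by \cite{Moh}. Theorem \ref{mainA} shows that no bound on the derived length is possible, even with trivial centre. Theorem \ref{mainB} shows that in positive characteristic one cannot hope to prove solubility by showing that the derived algebra is nilpotent.

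\begin{thebibliography}{99}

\bibitem{Ama} R.~K. Amayo, \emph{Lie algebras in which every $n$-generator subalgebra is an $n$-step subideal}, J. Algebra \textbf{31} (1974), 517--542.

\bibitem{AS} R.~K. Amayo and I.~Stewart, \emph{Infinite-dimensional Lie algebras}, Noordhoff, Leyden, 1974.

\bibitem{Cas1} C.~Casolo, \emph{Torsion-free groups in which every subgroup is subnormal}, Rend. Circ. Mat. Palermo (2) \textbf{50} (2001), 321--324.

\bibitem{Cas2} C.~Casolo, \emph{On the structure of groups with all subgroups subnormal}, J. Group Theory \textbf{5} (2002), 293--300.

\bibitem{Cas3} C.~Casolo, \emph{Nilpotent subgroups of groups with all subgroups subnormal}, Bull. London Math. Soc. \textbf{35} (2003), 15--22.

\bibitem{Har} B.~Hartley, \emph{A note on the normalizer condition}, Proc. Cambridge Philos. Soc. \textbf{74} (1973), 11--15.

\bibitem{HM} H.~Heineken and I.~J. Mohamed, \emph{A group with trivial centre satisfying the normalizer condition}, J. Algebra \textbf{10} (1968), 368--376.

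\bibitem{Kap} I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{Men} F.~Menegazzo, \emph{Groups of Heineken--Mohamed}, J. Algebra \textbf{171} (1995), 807--825.

\bibitem{Moh} W.~M\"ohres, \emph{Aufl\"osbarkeit von Gruppen, deren Untergruppen alle subnormal sind}, Arch. Math. \textbf{54} (1990), 232--235.

\bibitem{Ros} J.~E. Roseblade, \emph{On groups in which every subgroup is subnormal}, J. Algebra \textbf{2} (1965), 402--412.

\bibitem{Smi} H.~Smith, \emph{Torsion-free groups with all subgroups subnormal}, Arch. Math. \textbf{76} (2001), 1--6.

\bibitem{Ste} I.~N. Stewart, \emph{Infinite-dimensional Lie algebras in the spirit of infinite group theory}, Compositio Math. \textbf{22} (1970), 313--331.

\bibitem{Uns} E.-M. Unsin, \emph{Lie-Algebren mit Idealisatorbedingung}, Dissertation, Universit\"at Erlangen--N\"urnberg, 1972.

\end{thebibliography}

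\end{document}
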